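\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,tikz-cd}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gen}[2]{\overline{\langle #1\rangle}^{[#2]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coprod}{Coprod}
\DeclareMathOperator{\cone}{cone}

\title{A short proof that weak approximability glues}
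\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of Lank's gluing theorem for weakly approximable
    triangulated categories, with the same explicit constant.
    An elementary lemma on reordering extensions takes the place of all lifting
    of morphisms along the recollement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Weak approximability, due to Neeman \cite{Neeman:2026}, is a substitute for
projective resolutions in a triangulated category with a compact generator $G$.
It asks that the top degree of each object of an aisle can be removed using an
object built from a fixed finite range of shifts of $G$.
Approximability asks, in addition, for a bound on the number of cones used.

Burke--Neeman--Pauwels showed that approximability glues along recollements,
under a necessary vanishing condition \cite[Theorem 5.1]{BNP:2023}.
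Lank recently proved the weak counterpart \cite[Theorem 1.1]{Lank:2026}, and
deduced weak approximability for derived categories with support on
quasi-compact quasi-separated algebraic spaces \cite[Corollary 1.2]{Lank:2026}.
The purpose of this note is to simplify the proof of that theorem.

\begin{theorem}[Lank]
    \label{thm:main}
    Let $\cD_Z$, $\cD$, $\cD_U$ be singly compactly generated triangulated
    categories forming a recollement
    \begin{displaymath}
        \begin{tikzcd}[column sep=6em]
            {\cD_Z} & {\cD} & {\cD_U,}
            \arrow["{i_\ast}" description, from=1-1, to=1-2]
            \arrow["{i^\ast}"', bend right=35, from=1-2, to=1-1]
            \arrow["{i^!}", bend left=35, from=1-2, to=1-1]
            \arrow["{j^\ast}" description, from=1-2, to=1-3]
            \arrow["{j_!}"', bend right=35, from=1-3, to=1-2]
            \arrow["{j_\ast}", bend left=35, from=1-3, to=1-2]
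        \end{tikzcd}
    \end{displaymath}
    with $\cD_Z$ and $\cD_U$ weakly approximable.
    For a compact generator $G'$ of $\cD$, weak approximability of $\cD$ is
    equivalent to the vanishing of $\Hom(G',G'[n])$ for $n\gg 0$.
\end{theorem}

The earlier arguments choose an approximation $E'\to i^\ast X$ in $\cD_Z$ and
lift it to a morphism $E\to X$ in $\cD$.
In \cite{BNP:2023}, the lift is built one cone at a time.
In \cite[\S 4]{Lank:2026}, lifts satisfying two simultaneous bounds are
constructed for shifts of the generator, and then carried through coproducts and
extensions, together with isomorphisms comparing them to the given morphisms.
An unpublished proof by Pauwels, as described in \cite[Remark 5.8]{Lank:2026},
also proceeds by lifting.

We work only with inclusions of subcategories of $\cD$.
Let $\cP$ consist of the objects built from a fixed range of shifts of a compact
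generator $G$, and let $\cV$ be the image under $j_!$ of a sufficiently negative
aisle of $\cD_U$.
Consider the objects $X$ that satisfy
\begin{displaymath}
    \cV\star X\subseteq \cP\star \cV.
\end{displaymath}
For formal reasons, they are closed under extensions and coproducts
(Lemma~\ref{lem:exchange}).
They include the relevant shifts of $G$, because the extensions on the left
split.
They include the relevant objects from $\cD_U$, because $\cD_U$ is weakly
approximable.
The recollement triangle then shows that they include the approximating objects
from $\cD_Z$ (Proposition~\ref{prop:members}), and the theorem follows from one
chain of inclusions.
This also recovers the constant $3A$ of \cite{Lank:2026}.
See Remark~\ref{rmk:credit} for the origins of the ingredients.

\section{Preliminaries}
\label{sec:prelim}

Triangulated categories are assumed to have small coproducts, and `coproduct'
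means small coproduct.
Subcategories are strictly full, and images under functors are essential images.
Fix a triangulated category $\cT$.

\subsection{Generation}
\label{sec:prelim_generation}

Given classes of objects $\cS$ and $\cS'$, the subcategory $\cS\star\cS'$
consists of the middle terms of distinguished triangles $S\to X\to S'\to S[1]$
with $S\in\cS$ and $S'\in\cS'$.
We omit the braces around a class with one object.
The operation $\star$ is associative \cite[Lemme 1.3.10]{BBD:1982}, and
$F(\cS\star\cS')\subseteq F\cS\star F\cS'$ for every exact functor $F$.
Coproducts of distinguished triangles are distinguished
\cite[Proposition 1.2.1 \& Remark 1.2.2]{Neeman:2001}.
Hence, if $\cS$ and $\cS'$ are closed under coproducts, so is $\cS\star\cS'$.

The closure of $\cS$ under coproducts and extensions is denoted by
$\Coprod(\cS)$.
If $F$ is exact and preserves coproducts, then
\begin{equation}
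    \label{eq:functor}
    F(\Coprod(\cS))\subseteq \Coprod(F\cS),
\end{equation}
since the preimage of the right side is closed under both operations.
For $H\in\cT$, set $H[a,b]:=\{H[-k] : a\leq k\leq b\}$, and let $\gen{H}{a,b}$
consist of the direct summands of objects of $\Coprod(H[a,b])$.

A compact object $H$ is a \textbf{compact generator} if only zero objects $X$
satisfy $\Hom(H,X[n])=0$ for all $n\in\mathbb{Z}$.
When one exists, $\cT$ is \textbf{singly compactly generated}.

\subsection{\texorpdfstring{$t$}{t}-structures}
\label{sec:prelim_t}

A \textbf{cocomplete preaisle} is a subcategory closed under coproducts,
extensions, and $[1]$; in particular, it contains $0$.
The aisle $\cT^{\leq 0}$ of a $t$-structure is a cocomplete preaisle closed under
direct summands, and we put $\cT^{\leq n}:=\cT^{\leq 0}[-n]$.
For compact $H$, the subcategory $\Coprod(\{H[n] : n\geq 0\})$ is the aisle of a
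$t$-structure \cite[Theorem A.1]{AJS:2003}, called the
\textbf{aisle generated by $H$}.

\subsection{Recollements}
\label{sec:prelim_recollements}

The diagram of exact functors in Theorem~\ref{thm:main} is a
\textbf{recollement} if $i^\ast\dashv i_\ast\dashv i^!$ and
$j_!\dashv j^\ast\dashv j_\ast$, the functors $i_\ast,j_!,j_\ast$ are fully
faithful, and the image of $i_\ast$ is the kernel of $j^\ast$
\cite[\S 1.4]{BBD:1982}.
Each $X\in\cD$ then sits in a distinguished triangle
\begin{equation}
    \label{eq:recollement}
    j_!j^\ast X\to X\to i_\ast i^\ast X\to j_!j^\ast X[1].
\end{equation}
The four left adjoints $i^\ast,i_\ast,j_!,j^\ast$ preserve coproducts.
By adjunction, $i^\ast$ and $j_!$ therefore preserve compactness.

\subsection{Weak approximability}
\label{sec:prelim_wa}

\begin{definition}[{\cite[Definition 1.25]{Neeman:2026}}]
    \label{def:wa}
    A compact generator $H$, an aisle $\cT^{\leq 0}$, and an integer $A>0$ form
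    \textbf{weak approximation data} if
    \begin{enumerate}
        \item \label{def:wa1} $H\in\cT^{\leq A}$ and $\Hom(H,\cT^{\leq -A})=0$;
        \item \label{def:wa2}
        $\cT^{\leq 0}\subseteq \gen{H}{-A,A}\star\cT^{\leq -1}$.
    \end{enumerate}
    If such data exist, $\cT$ is \textbf{weakly approximable}.
\end{definition}

Both conditions persist when $A$ is increased.
We quote three standard facts.
None concerns recollements, and all three are also used in \cite{Lank:2026}.

\begin{lemma}
    \label{lem:known}
    Let $H$ be a compact generator of $\cT$, and $\cT^{\leq 0}$ the aisle it
    generates.
    \begin{enumerate}
        \item \label{lem:known1} Suppose $\Hom(H,H[n])=0$ for $n\gg 0$.
        Then $\Hom(H,\cT^{\leq -n})=0$ for $n\gg 0$, and any two compact objects
        $F,F'$ satisfy $\Hom(F,F'[n])=0$ for $n\gg 0$.
        \item \label{lem:known2} If $\cT$ is weakly approximable, then
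        $(H,\cT^{\leq 0},A)$ is weak approximation data for $A\gg 0$.
        \item \label{lem:known3} If $\cT$ is weakly approximable and $X\in\cT$
        satisfies $\Hom(H,X[n])=0$ for $n\gg 0$, then $X\in\cT^{\leq m}$ for
        some $m$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    See, in order, \cite[Lemma 3.5]{BNP:2023},
    \cite[Proposition 3.6]{Neeman:2026}, and
    \cite[Corollary 3.10(1)]{BNP:2023}.
\end{proof}

\section{Auxiliary results}
\label{sec:auxiliary}

The first lemma is standard and disposes of direct summands.
The second is the main tool.

\begin{lemma}
    \label{lem:summands}
    For $H\in\cT$ and $a\leq b$, the subcategory $\gen{H}{a,b}$ is closed under
    coproducts and extensions, and it lies in $\Coprod(H[a,b+1])$.
\end{lemma}

\begin{proof}
    Closure under coproducts is clear.
    If $Y\in X\star Z$, then adding a split triangle gives
    $Y\oplus X'\oplus Z'\in (X\oplus X')\star(Z\oplus Z')$ for any $X',Z'$.
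    This gives closure under extensions.
    Finally, let $X$ be a direct summand of $Y\in\Coprod(H[a,b])$, and set
    $S:=\bigoplus_{\mathbb{N}}Y$.
    Then $X\oplus S\cong S$, and so
    $X\in S[-1]\star S\subseteq\Coprod(H[a,b+1])$.
\end{proof}

\begin{lemma}
    \label{lem:exchange}
    Let $\cP\subseteq\cT$ be closed under coproducts and extensions, and let
    $\cV\subseteq\cT$ be a cocomplete preaisle.
    Then
    \begin{displaymath}
        \cC:=\{X\in\cT : \cV\star X\subseteq\cP\star\cV\}
    \end{displaymath}
    lies in $\cP\star\cV$ and is closed under extensions and coproducts.
\end{lemma}

\begin{proof}
    The first claim holds because $0\in\cV$.
    If $X\in X'\star X''$ with $X',X''\in\cC$, then
    \begin{displaymath}
        \cV\star X
        \subseteq \cV\star X'\star X''
        \subseteq \cP\star\cV\star X''
        \subseteq \cP\star\cP\star\cV
        \subseteq \cP\star\cV.
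    \end{displaymath}

    Now let $X=\bigoplus_\lambda X_\lambda$ with each $X_\lambda\in\cC$.
    An object of $\cV\star X$ is the cone of a morphism $f\colon X[-1]\to V$
    with $V\in\cV$.
    Writing $f_\lambda$ for its components and $\nabla$ for the codiagonal, $f$
    is the composite
    \begin{displaymath}
        \bigoplus_\lambda X_\lambda[-1]
        \xrightarrow{\ \bigoplus f_\lambda\ } \bigoplus_\lambda V
        \xrightarrow{\ \nabla\ } V.
    \end{displaymath}
    We have $\cone(f_\lambda)\in\cV\star X_\lambda\subseteq\cP\star\cV$ and
    $\cone(\nabla)\in\cV\star\cV[1]\subseteq\cV$.
    As $\cP\star\cV$ is closed under coproducts, the octahedral axiom yields
    \begin{displaymath}
        \cone(f)\in\Big(\bigoplus_\lambda\cone(f_\lambda)\Big)\star\cone(\nabla)
        \subseteq\cP\star\cV\star\cV\subseteq\cP\star\cV. \qedhere
    \end{displaymath}
\end{proof}

\section{Reordering extensions}
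\label{sec:reordering}

In this section, the recollement is that of Theorem~\ref{thm:main}, with $\cD_Z$
and $\cD_U$ weakly approximable, and we assume $\Hom(G',G'[n])=0$ for $n\gg 0$.
Let $G_U$ be a compact generator of $\cD_U$ and $\cD_U^{\leq 0}$ the aisle it
generates.
We first adjust $G'$ as in \cite[Lemma 3.11]{BNP:2023}.

\begin{lemma}
    \label{lem:generator}
    There is a compact generator $G$ of $\cD$, with $j_!G_U$ as a direct
    summand, such that:
    \begin{enumerate}
        \item $i^\ast G$ is a compact generator of $\cD_Z$;
        \item if $\cD^{\leq 0}$ and $\cD_Z^{\leq 0}$ are generated by $G$ and
        $i^\ast G$, then each of $i^\ast,i_\ast,j_!,j^\ast$ sends the aisle of
        its source into the aisle of its target.
    \end{enumerate}
\end{lemma}

\begin{proof}
    As $j_!G_U$ is compact, Lemma~\ref{lem:known}\eqref{lem:known1} shows that
    $\Hom(G_U,j^\ast G'[n])\cong\Hom(j_!G_U,G'[n])$ vanishes for $n\gg 0$.
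    By Lemma~\ref{lem:known}\eqref{lem:known3},
    $j^\ast G'[m]\in\cD_U^{\leq 0}$ for some $m$.
    Take $G:=G'[m]\oplus j_!G_U$.
    The compact object $i^\ast G$ is a generator because
    $\Hom(i^\ast G,-)\cong\Hom(G,i_\ast(-))$ and $i_\ast$ is fully faithful.

    By \eqref{eq:functor}, the second claim can be checked on the generators.
    It is clear for $i^\ast$.
    It holds for $j_!$ since $j_!G_U$ is a summand of $G$, and for $j^\ast$
    since $j^\ast G\cong j^\ast G'[m]\oplus G_U$.
    It then holds for $i_\ast$, since \eqref{eq:recollement} gives
    $i_\ast i^\ast G\in G\star j_!j^\ast G[1]\subseteq\cD^{\leq 0}$.
\end{proof}

\begin{setup}
    \label{setup:standing}
    Keep the generators and aisles of Lemma~\ref{lem:generator}.
    Applying Lemma~\ref{lem:known}\eqref{lem:known1} to $G'$ and then to $G$,
    choose $A>0$ with
    \begin{equation}
        \label{eq:vanishing}
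        \Hom(G,\cD^{\leq -A})=0.
    \end{equation}
    By Lemma~\ref{lem:known}\eqref{lem:known2}, we may increase $A$ so that
    $(i^\ast G,\cD_Z^{\leq 0},A)$ and $(G_U,\cD_U^{\leq 0},A)$ are weak
    approximation data.
    Put
    \begin{displaymath}
        \cP:=\gen{G}{-3A,3A},\qquad
        \cU_n:=j_!\cD_U^{\leq n}\subseteq\cD^{\leq n},\qquad
        \cV:=\cU_{-2A}.
    \end{displaymath}
    Each $\cU_n$ is a cocomplete preaisle, because $j_!$ is exact, is fully
    faithful, and preserves coproducts.
    By Lemma~\ref{lem:summands}, $\cP$ is closed under coproducts and
    extensions.
    Let $\cC\subseteq\cD$ be the subcategory attached to $\cP$ and $\cV$ in
    Lemma~\ref{lem:exchange}.
\end{setup}

\begin{proposition}
    \label{prop:members}
    In Setup~\ref{setup:standing}, the subcategory $\cC$ contains:
    \begin{enumerate}
        \item \label{prop:members1} $\cU_A$;
        \item \label{prop:members2} $G[-k]$ for $-A\leq k\leq A+1$;
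        \item \label{prop:members3} $i_\ast\gen{i^\ast G}{-A,A}$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    \eqref{prop:members1}
    Shifting Definition~\ref{def:wa}\eqref{def:wa2} gives
    $\cD_U^{\leq n}\subseteq\gen{G_U}{n-A,n+A}\star\cD_U^{\leq n-1}$.
    Apply $j_!$.
    Since $j_!G_U$ is a summand of $G$, \eqref{eq:functor} yields
    $\cU_n\subseteq\cP\star\cU_{n-1}$ whenever $|n|\leq 2A$.
    Using this for $n=A,A-1,\dots,1-2A$, we obtain
    \begin{displaymath}
        \cV\star\cU_A\subseteq\cU_A
        \subseteq\cP\star\cdots\star\cP\star\cU_{-2A}
        \subseteq\cP\star\cV.
    \end{displaymath}

    \eqref{prop:members2}
    Let $V\in\cV$.
    Then $V[k+1]\in\cD^{\leq -2A-k-1}\subseteq\cD^{\leq -A}$, so
    $\Hom(G[-k],V[1])=0$ by \eqref{eq:vanishing}.
    Hence, every object of $V\star G[-k]$ is isomorphic to $G[-k]\oplus V$,
    which lies in $\cP\star\cV$.

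    \eqref{prop:members3}
    For $-A\leq k\leq A+1$, we have
    $j_!j^\ast G[1-k]\in\cU_{k-1}\subseteq\cU_A$.
    Thus, \eqref{eq:recollement} and the first two parts give
    \begin{displaymath}
        i_\ast i^\ast G[-k]\in G[-k]\star j_!j^\ast G[1-k]\subseteq\cC\star\cC.
    \end{displaymath}
    By Lemma~\ref{lem:exchange} and \eqref{eq:functor}, $\cC$ therefore contains
    $i_\ast\Coprod((i^\ast G)[-A,A+1])$.
    This contains $i_\ast\gen{i^\ast G}{-A,A}$ by Lemma~\ref{lem:summands}.
\end{proof}

\section{Proof of the theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $\cD$ is weakly approximable, apply
    Lemma~\ref{lem:known}\eqref{lem:known2} to $G'$.
    As $G'$ lies in the aisle it generates,
    Definition~\ref{def:wa}\eqref{def:wa1} gives $\Hom(G',G'[n])=0$ for
    $n\gg 0$.

    For the converse, adopt Setup~\ref{setup:standing}.
    The triple $(G,\cD^{\leq 0},3A)$ satisfies
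    Definition~\ref{def:wa}\eqref{def:wa1}, by \eqref{eq:vanishing} and because
    $G\in\cD^{\leq 0}$.
    It satisfies Definition~\ref{def:wa}\eqref{def:wa2} because
    \begin{align*}
        \cD^{\leq 0}
        &\subseteq \cU_0\star i_\ast\cD_Z^{\leq 0}
        &&\text{by \eqref{eq:recollement} and Lemma~\ref{lem:generator}}\\
        &\subseteq \cU_0\star i_\ast\gen{i^\ast G}{-A,A}\star i_\ast\cD_Z^{\leq -1}
        &&\text{by the choice of $A$}\\
        &\subseteq \cC\star\cC\star\cD^{\leq -1}
        &&\text{by Proposition~\ref{prop:members} and Lemma~\ref{lem:generator}}\\
        &\subseteq \cP\star\cV\star\cD^{\leq -1}
        &&\text{by Lemma~\ref{lem:exchange}}\\
        &\subseteq \gen{G}{-3A,3A}\star\cD^{\leq -1}
        &&\text{as $\cV\subseteq\cD^{\leq -1}$.}
    \end{align*}
    Hence, this triple is weak approximation data for $\cD$.
\end{proof}

\begin{remark}
    \label{rmk:credit}
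    The argument relates to earlier work as follows.
    \begin{itemize}
        \item The choice of $G$ is from \cite{BNP:2023}.
        Replacing induction on cones by closure under coproducts and extensions
        is the idea of Lank and of Pauwels.
        The treatment of summands by the Eilenberg swindle and the cutoff $-2A$
        follow \cite[Lemmas 3.1 \& 4.6]{Lank:2026}.
        The difference lies in the subcategory that is shown to be closed.
        Lemma~\ref{lem:exchange} and Proposition~\ref{prop:members} replace the
        lifting results \cite[Lemma 4.6 \& Proposition 4.8]{Lank:2026}, and the
        chain above replaces the two-stage approximation in
        \cite[\S 5]{Lank:2026}.
        \item The inclusion
        $\mathcal{Y}\star\mathcal{X}\subseteq\mathcal{X}\star\mathcal{Y}$, as a
        criterion for $\mathcal{X}\star\mathcal{Y}$ to be closed under
        extensions, appears for triangulated subcategories in
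        J{\o}rgensen--Kato \cite[Lemma 1.1]{JK:2015}.
        Lemma~\ref{lem:exchange} is an objectwise version which also handles
        coproducts.
        \item Bondarko--Vostokov \cite[\S\S 3--4]{BV:2019} prove weak
        approximability when $\Hom(G,G[n])=0$ for $n>1$, by showing that a
        subcategory of the form $\cP\star\cV$ is closed under coproducts and
        extensions.
        They use the orthogonality $\Hom(\cP,\cV[1])=0$.
        It fails in Setup~\ref{setup:standing} unless $\cD_U=0$, since
        $j_!G_U[3A]$ lies in both $\cP$ and $\cV[1]$.
        Working with $\cC$ allows this overlap.
    \end{itemize}
\end{remark}

\end{document}
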